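# Square-root reductions from Formula-SAT and a tight barrier for shaving logs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud and Bringmann reduced satisfiability of size-$s$ formulas on $n$ variables to LCS on strings of length $2^{n/2}s^{1+O(1/\log\log\sigma)}$ over $\sigma$ letters. We obtain length $O(2^{n/2}\sqrt{ns}\log s)$ over two letters. The same bound holds for binary edit distance, discrete Fréchet distance and regular expression matching. Under their hypothesis, the exponent $1/2$ of $s$ is optimal, and the excluded running time improves from $N^2/\log^{7+\varepsilon}N$ to $N^2/\log^{5+\varepsilon}N$. For inputs of unequal sizes we obtain a tight barrier. The same hypothesis excludes time $NM/\log^{2+\varepsilon}N$ for approximate string matching, one-against-many LCS and edit distance, and discrete Fréchet distance. Known algorithms attain the exponent 2.

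## 1. Previous work and new results

A *formula* is a binary tree of $\wedge$ and $\vee$ gates whose leaves are literals or constants. Its size $|F|$ is its number of leaves. Logarithms are base 2, and ED is the unit-cost edit distance with substitutions. "Fréchet distance" means the decision version of the discrete Fréchet distance in the plane, with simultaneous steps allowed.

We use Hypothesis 1.2 of Abboud and Bringmann [AB].

> **Formula-SAT Hypothesis (FSH).** There are no $\delta,\varepsilon>0$ such that satisfiability of formulas of size $n^{3+\delta}$ on $n$ variables can be decided in time $O(2^n/n^\varepsilon)$.

We also use their machine model. The SAT algorithm has $\Theta(\log n)$-bit words, and it pays $n^{1+o(1)}$ to simulate one step of a word-RAM algorithm on an input of length $2^{\Theta(n)}$.

Our reductions are deterministic and unconditional. FSH enters only when we derive lower bounds. The recent refutations of ETH concern CNFs of fixed clause width (see [MIT]), and I know of no refutation of FSH.

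### Best previous results

Abboud, Hansen, Vassilevska Williams and Williams [AHVW] reduced Formula-SAT to binary LCS and binary edit distance on length $2^{n/2}s^{O(1)}$, with a large exponent. Abboud and Bringmann obtained the following lengths.

| Problem | Length in [AB] |
|---|---|
| LCS over $\sigma$ letters | $2^{n/2}s^{1+O(1/\log\log\sigma)}$ |
| LCS over $\Theta(s)$ letters | $2^{n/2}s\,2^{O(\sqrt{\log s})}$ |
| Fréchet distance | $O(2^{n/2}s)$ |
| Regular expression pattern matching | $O(2^{n/2}s\log s)$ |

Under FSH these exclude time $O(N^2/\log^{7+\varepsilon}N)$, where for LCS the alphabet must grow as $\varepsilon\to0$. They left a comparably efficient reduction to edit distance as an open question. Schepper [Sc] extended the approach to restricted regular expressions. To my knowledge, neither these lengths nor the exponent 7 has been improved.

### New results

**Theorem 1.** Let $n\le s\le 2^n/n^2$. Satisfiability of a size-$s$ formula on $n$ variables reduces, in time $N\cdot\mathrm{poly}(n)$, to one instance of length at most
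$$N=O\big(2^{n/2}\sqrt{ns}\,\log s\big)$$
of any of these problems: binary LCS, binary edit distance, Fréchet distance, and binary regular expression pattern matching.

Consequently, under FSH, none of them can be solved in time $O(N^2/\log^{5+\varepsilon}N)$ for any $\varepsilon>0$.

Proposition 8 shows that, under FSH, $\sqrt s$ cannot be replaced by $s^{1/2-\eta}\mathrm{poly}(n)$.

The next theorem concerns the more general problem *Formula-Pair*. Its input is a size-$s$ formula $F(a,b)$ and two lists $A,B$ of $K$ vectors each. It asks whether $F(a,b)=1$ for some $a\in A$ and $b\in B$.

**Theorem 2.** For $s\ge2$, Formula-Pair reduces in near-linear time to binary LCS, and to binary edit distance, on strings of length $O(Ks\log s)$.

This improves [AB, Theorem 2.2] and supplies the missing near-linear reduction to edit distance.

Finally, consider three problems with two size parameters $M\le N$.

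1. **One-against-many LCS, or edit distance.** Given a binary string $y$ of length $M$, and binary strings $x_i$ of length at least $M$ and total length $N$, compute every $\mathrm{LCS}(x_i,y)$, or every $\mathrm{ED}(x_i,y)$.
2. **Approximate string matching.** Given a pattern of length $M$ and a text of length $N$ over four letters, find the least edit distance between the pattern and a substring of the text.
3. **Fréchet distance** of two curves with $N$ and $M$ vertices.

**Theorem 3.** Fix $\gamma,\eta\in(0,1)$ and let $n^2\le s\le n^{O(1)}$. Satisfiability of a size-$s$ formula on $n$ variables reduces, in time $2^{n-n^\gamma}\mathrm{poly}(n)$, to one instance of any of problems 1–3 with
$$2^{n^\gamma}\le M\le N\le 2^n,\qquad \log N=\Theta(n),\qquad NM=O\big(2^n s\,n^{-2+3\gamma+\eta}\log^2 n\big).$$

Consequently, under FSH, if $c>2+3\gamma$ then none of these problems can be solved in time $O(NM/\log^cN)$ on all instances with $2^{(\log N)^\gamma}\le M\le N$.

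Since $\gamma$ is arbitrary, this excludes a general bound $O(NM/\log^{2+\varepsilon}N+N\,\mathrm{polylog}\,N)$ for every $\varepsilon>0$. **The exponent 2 is optimal.** In the range of Theorem 3, the Masek–Paterson method [MP] solves problems 1 and 2 in time $O(NM/\log^2N)$. One tabulates blocks of side $\Theta(\log N)$ once, and for problem 2 applies the table to Sellers's dynamic program [Se]. Problem 3 can be solved in time $O(NM\log\log N/\log^2N)$ [ABKS].

### The idea

Earlier reductions give each half-assignment its own gadget of length at least $s$. Each full assignment therefore occupies at least $s^2$ cells of the dynamic programming table.

We let the gadgets overlap. One string is a *tape* on which moving a window by one symbol produces another assignment. The other string is a list of narrow *programs*, each of which evaluates a restricted formula on a window in $O(ns)$ steps. An assignment then occupies only a thin diagonal strip of the table.

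The tape does not depend on the formulas. So each restricted formula can be simplified separately, and shrinkage under restrictions gives Theorem 3.

## 2. Gapped matching

A *gapped pattern* of length $p$ consists of bits $a_1,\dots,a_p$ and bounds $g_1,\dots,g_{p-1}\in\{1,2,3\}$. It *occurs* in a text $\tau\in\{0,1\}^m$ if there are positions $j_1<\dots<j_p$ with
$$a_i\le\tau_{j_i}\quad(i\le p),\qquad j_{i+1}-j_i\le g_i\quad(i<p).$$
Thus a pattern bit 0 is a wildcard. This is a variant of subsequence matching with gap constraints, whose quadratic hardness was studied in [DKMS].

**Lemma 4.** Given a text $\tau$ of length $m$ and $K$ gapped patterns of length at most $m$, deciding whether some pattern occurs in $\tau$ reduces in time $O(Km)$ to each of problems 1–3, with $M=\Theta(m)$ and $N=\Theta(Km)$. For $K=1$ it reduces to each problem in Theorem 1, with length $O(m)$.

*Proof.* We first treat one pattern. Put $g_p=m$, and take any $d\ge4m$ with $d=O(m)$. Write $\#_0$ and $\#_1$ for the numbers of zeros and ones in a string.

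**LCS.** Let
$$x=1^d\prod_{i=1}^p 0^{2+a_i}1^{g_i},\qquad y=\prod_{j=1}^m0^{2+\tau_j}1 .$$
Clearly $\mathrm{LCS}(x,y)\le\#_0(x)+\#_1(y)$. We show that equality holds exactly when the pattern occurs. (The equality condition is a form of Winkler's compatibility of sequences; see [Ga].)

Given an occurrence, match the $i$-th zero-run of $x$ into the $j_i$-th zero-run of $y$. The runs of ones in $x$ are long enough to match all ones of $y$.

Conversely, suppose all zeros of $x$ and all ones of $y$ are matched. Adjacent zeros of $x$ cannot be matched on opposite sides of a one of $y$. So the $i$-th zero-run of $x$ goes into a single zero-run $j_i$ of $y$, and $a_i\le\tau_{j_i}$. Two runs of $x$ contain at least four zeros, and one run of $y$ contains at most three. Hence the $j_i$ strictly increase. Counting the ones between consecutive runs gives $j_{i+1}-j_i\le g_i$.

**Edit distance.** Let
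$$x'=1^d\prod_{i=1}^p0^{2+a_i}1^{4g_i-2-a_i},\qquad y'=\prod_{j=1}^m0^{2+\tau_j}1^{2-\tau_j}.$$
An edit changes the number of ones by at most one, so $\mathrm{ED}(x',y')\ge\#_1(x')-\#_1(y')$. Equality holds exactly when $y'$ can be obtained from $x'$ using only deletions of ones and replacements of ones by zeros.

Given an occurrence, put $j_{p+1}=m+1$. Delete ones until the leading run of $x'$ has length $4(j_1-1)$ and the $i$-th factor has length $4(j_{i+1}-j_i)$. The result has length $4m$, and each of its zeros is at a zero of $y'$. Replace the surplus ones by zeros.

Conversely, suppose equality holds. Each zero-run of $x'$ survives and stays contiguous. As before, the runs lie in zero-runs $j_1<\dots<j_p$ of $y'$, with $a_i\le\tau_{j_i}$. The starts of runs $i$ and $i+1$ are initially $4g_i$ apart and finally at least $4(j_{i+1}-j_i)-1$ apart. There are no insertions, so $j_{i+1}-j_i\le g_i$.

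The strings $y,y'$ depend only on $\tau$. These two constructions therefore also give problem 1.

**Regular expressions.** Represent $a_i=1$ by $1$ and $a_i=0$ by $(0|1)$. For $i<p$, allow this symbol to be followed by up to $g_i-1$ arbitrary symbols, using a union of constant size. Concatenate these expressions and use the text $\tau$.

**Approximate matching.** Construct $x'_1,\dots,x'_K$ as above, choosing their leading runs so that they all have the same number of ones. It suffices to compute $\min_i\mathrm{ED}(x_i',y')$. Let $R=\Theta(m)$ exceed the lengths of all these strings and of $y'$. With new letters $\mathtt a,\mathtt b$, take the pattern $\mathtt a^Ry'\mathtt b^R$ and the text $\prod_i\mathtt a^Rx_i'\mathtt b^R$.

The optimum is at most $\min_i\mathrm{ED}(x_i',y')<R$. So an optimal alignment matches some $\mathtt a$ and some $\mathtt b$ at no cost. Consider its part strictly between the last matched $\mathtt a$ and the first matched $\mathtt b$. Every new letter of the text in this part costs one, so the part contains no complete run of new letters of the text. Its text is therefore $\mathtt a^\alpha x_i'\mathtt b^\beta$ for some $i,\alpha,\beta$. Removing all new letters from this part does not increase its cost and leaves an alignment of $x_i'$ with $y'$. Thus the optimum equals $\min_i\mathrm{ED}(x_i',y')$.

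**Fréchet distance.** Let $\mathbf q_j=(j,-j^2)$ for $1\le j\le6$, and let $\mathbf u=(0,100)$. For an integer interval $I=[\alpha,\beta]\subseteq[1,6]$, consider the open halfplane
$$Y+(\alpha+\beta)X>(\alpha-\tfrac12)(\beta+\tfrac12).$$
It contains $\mathbf u$ and exactly those $\mathbf q_j$ with $j\in I$. None of the seven points is on its boundary. Approximating these finitely many halfplanes by large disks gives a constant $\Delta$ and fixed rational points $\mathbf p_I$ such that $\mathbf p_I$ is within distance $\Delta$ of $\mathbf u$, and of $\mathbf q_j$ exactly when $j\in I$. We consider traversals that stay within distance $\Delta$.

Write $\mathbf p_j=\mathbf p_{[j,j]}$ and define
$$E_0=\mathbf p_{[4,5]}\mathbf p_2\mathbf p_3,\qquad E_1=\mathbf p_5\mathbf p_2\mathbf p_3,\qquad Z=\mathbf p_{[3,5]}\mathbf p_{[2,3]}\mathbf p_3,$$
$$P'=\mathbf p_3Z^m\prod_{i=1}^pE_{a_i}Z^{g_i-1},\qquad Q'=\mathbf q_3\prod_{j=1}^m\mathbf q_{4+\tau_j}\mathbf q_2\mathbf q_3 .$$
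Whenever a traversal is at $\mathbf p_3$, it is at a copy of $\mathbf q_3$. From such a position:

- $E_a$ forces three simultaneous steps. It consumes one text bit $\tau_j$, and can be traversed exactly when $a\le\tau_j$.
- $Z$ can consume zero bits or one arbitrary bit. It cannot consume more, since only its first vertex is near $\mathbf q_4$ or $\mathbf q_5$, and that vertex is not near $\mathbf q_2$.

So $P',Q'$ have a traversal exactly when the pattern occurs.

For $K$ patterns take $P=\prod_i\mathbf p_1P_i'\mathbf p_6$ and $Q=\mathbf u\,\mathbf q_1Q'\mathbf q_6\mathbf u$. A traversal of some $P_i',Q'$ extends to $P,Q$ by waiting at the two copies of $\mathbf u$. Conversely, a traversal of $P,Q$ must leave $\mathbf q_1$ from a copy of $\mathbf p_1$, by a simultaneous step to the starts of some $P_i'$ and $Q'$. It can leave these subcurves only by a simultaneous step to $(\mathbf p_6,\mathbf q_6)$. So it contains a traversal of $P'_i,Q'$. ∎

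## 3. Ladder programs

Let $\Sigma=\{0,1\}^3$. A *ladder program* of width $w$ and length $T$ has tracks $1,\dots,w$ and $T$ layers. A layer is a set of edges $i\to i'$ between tracks, each labelled by a subset of $\Sigma$. Within one layer, either all edges have $i'-i\in\{0,1\}$ or all have $i'-i\in\{0,-1\}$.

The program *accepts* $\sigma_1\cdots\sigma_T$ if there is a path from track 1 to track $w$ whose $t$-th edge lies in layer $t$ and has $\sigma_t$ in its label. It *occurs* in a tape $D\in\Sigma^*$ if it accepts some substring of $D$.

**Lemma 5.** From a ladder program of width $w$ and length $T\le|D|$, one can construct in linear time a gapped pattern and a text $\tau$ such that the pattern occurs in $\tau$ exactly when the program occurs in $D$. The text depends only on $D$ and $w$, and has length $\Theta(w|D|)$. The pattern is no longer than the text.

*Proof.* **Step 1: replace edges by allowed levels.** Delete the edges of the first layer that do not leave track 1, and the edges of the last layer that do not enter track $w$.

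Define sets $C_1,\dots,C_{4T}\subseteq\{1,\dots,4w\}\times\Sigma$ as follows. For each edge $i\to i'$ of layer $t$ and each $a\in\{1,2,3,4\}$, put
$$\big(4i+a(i'-i),\ \sigma\big)\in C_{4(t-1)+a}.$$
Here $\sigma$ ranges over the label of the edge if $a=2$, and over $\Sigma$ otherwise. Let $D'$ be $D$ with each symbol repeated four times. We claim that the program occurs in $D$ exactly when there are an offset $o\ge0$ and levels $e_1,\dots,e_{4T}$ with
$$(e_j,D'_{o+j})\in C_j\quad(j\le4T),\qquad|e_{j+1}-e_j|\le1\quad(j<4T).\tag{1}$$

An accepting path clearly gives (1). For the converse, consider a layer with $i'-i\in\{0,1\}$; the other case is its mirror image. The levels allowed in its four sets have residues modulo 4 in
$$\{0,1\},\qquad\{0,2\},\qquad\{0,3\},\qquad\{0\}.$$
The second level is the midpoint $2i+2i'$ of a unique edge $i\to i'$, whose label contains the symbol read there. By the residues, the fourth level must be $4i'$. Likewise the fourth level of the preceding layer, if there is one, must be $4i$. So these edges form a path from track 1 to track $w$. Their labels are tested four positions apart in $D'$, hence on consecutive symbols of $D$. This proves the claim.

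**Step 2: encode a level as a shift.** Put $W=4w+2$ and $B=32W$. Fix a bijection $\kappa:\Sigma\to\{1,3,\dots,15\}$. In this step, bit positions are numbered from 0.

- The *block* of a symbol $\sigma$ has length $B$. Its zeros are at positions $0$ and $\kappa(\sigma)W$.
- The *row* of a set $C$ has length $B-1$. Its zeros are at positions $1,\dots,4w$ and at $\kappa(\sigma)W+e$ for $(e,\sigma)\in C$.

All other bits are ones. The text consists of the block of an arbitrary symbol, numbered 0, followed by the blocks of $D'_1,D'_2,\dots$. The pattern consists of the rows of $C_1,\dots,C_{4T}$, with gap bound 1 inside rows and 3 between rows.

A row placed inside the text *fits* if every text zero it covers lies under a row zero. We claim that the row of $C$ fits at starting position $j$ exactly when
$$j=iB-e\quad\text{for some }1\le i\le|D'|\text{ and }(e,D_i')\in C.\tag{2}$$

If (2) holds, the row covers just the two zeros of block $i$, and it fits.

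Conversely, suppose it fits, and write $j=iB-e$ with $0\le e<B$. Every row zero has a position $z$ such that
$$1\le z<16W,\qquad z\not\equiv-1\pmod W,\qquad\lfloor z/W\rfloor\text{ is zero or odd}.$$
If $e=B-1$, the second zero of block $i-1$ lies at a row position congruent to $-1$ modulo $W$, which is impossible. So the row covers the first zero of block $i$, at row position $e$. Hence $1\le e<16W$ and $i\ge1$. The row then also covers the second zero of that block, at row position $e+\kappa(D_i')W$. If $\lfloor e/W\rfloor$ were odd, this position would have a positive even quotient. Thus $e<W$, and $(e,D_i')\in C$. This proves (2).

The gap bounds say that consecutive rows start $B-1$, $B$ or $B+1$ positions apart. For starts $iB-e$ and $i'B-e'$ as in (2), this means $i'=i+1$ and $|e'-e|\le1$. So the pattern occurs exactly when (1) has a solution. ∎

## 4. Evaluating formulas with ladder programs

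Representing formulas by narrow planar graphs goes back to [BLMS]. Evaluating the larger child first is the classical way to save registers [SU]. We need a version with linear length.

Let the *register* $R_i$ indicate whether track $i$ is currently reachable. Initially only $R_1$ is 1. An *idle* layer has all edges $i\to i$, labelled $\Sigma$. By changing an idle layer we can perform any one of the following operations, where $\sigma$ is the current symbol and $A\subseteq\Sigma$:

- $R_i\gets R_j\wedge[\sigma\in A]$ or $R_i\gets R_i\vee R_j$, where $|i-j|=1$;
- clear any set of registers;
- if $\sigma\in A$, shift the contents of an interval of registers up by one place, clearing the lowest register and discarding the old value of the highest.

A *routine* at base $b$ with height $h$ is a sequence of layers that sets $R_{b+1}\gets R_b\wedge f$ and changes no register outside $R_{b+1},\dots,R_{b+h}$. Its *value* $f$ is a Boolean function of the symbols it reads. It must work for all initial register contents.

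**Lemma 6.** Suppose that each leaf of a formula $G$ has, for each base and starting time, a routine of height $h_0$ and length at most $\lambda$. Then these routines can be assembled into a routine whose value is $G$ applied to the leaf values. It has height $h_0+\lfloor\log|G|\rfloor$ and length at most $|G|(\lambda+2h_0+2)$.

*Proof.* Proceed recursively, generating layers from left to right. Let the children of the root be $G_1,G_2$, with $|G_1|\ge|G_2|$. Put $h_2=h_0+\lfloor\log|G_2|\rfloor$, so that $h_2+1\le h_0+\lfloor\log|G|\rfloor$. First evaluate $G_1$ at base $b$.

- For an AND gate, evaluate $G_2$ at base $b+1$, and set $R_{b+1}\gets R_{b+2}$.
- For an OR gate, copy $R_{b+1}$ step by step up to $R_{b+h_2+1}$. Evaluate $G_2$ at base $b$. Copy the saved value down to $R_{b+2}$, and set $R_{b+1}\gets R_{b+1}\vee R_{b+2}$.

Both constructions have the stated value and height, and add at most $2h_2$ layers.

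For each $i\ge1$, at most $|G|/2^i$ gates have two children of size at least $2^i$. Indeed, these gates are the branching nodes of a tree with at most $|G|/2^i$ leaves. So the sum of $\lfloor\log|G_2|\rfloor$ over all gates is at most $|G|$, which gives the length bound. ∎

**Segments.** Call the first bit of a tape symbol its *flag*. Let $h$ bound the heights of the routines in use, and take width $w=h+3$. The *segment* of $G$ does the following.

1. Set $R_2\gets R_1\wedge\text{flag}$.
2. Run the routine of $G$ at base 2.
3. Copy $R_3$ up to $R_{w-1}$, and set $R_w\gets R_w\vee R_{w-1}$.

This adds $h+1$ layers to the routine and never changes $R_1$. Therefore:

> **(S)** A concatenation of segments, possibly followed by idle layers, accepts exactly when some segment starts on a flagged symbol and its routine has value 1.

**Proof of Theorem 2.** For each $a\in A$, build the segment of $F(a,\cdot)$ without simplifying the formula. Each leaf takes one layer. A leaf determined by $a$ has a constant value, and a leaf depending on $b$ returns the second bit of the current symbol. By Lemma 6 with $\lambda=h_0=1$, the width is $O(\log s)$. All segments have the same length $T_0=O(s)$ and read their leaves at the same times.

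For each $b\in B$, form a word of $T_0$ symbols in which only the first is flagged. At the time a leaf depending on $b$ is read, let the second bit be the value of that leaf. The tape is the concatenation of these words, with $KT_0$ unflagged symbols at each end.

Concatenate the $K$ segments. The padding allows any segment to be placed over any word. By (S), the program occurs exactly when some pair satisfies $F$. Apply Lemmas 5 and 4. ∎

## 5. A tape with constant length per assignment

This section contains the main construction.

**Proposition 7.** Let $r>\ell\ge2$. There is a text $\tau$ of length $\Theta(2^r\ell)$, depending only on $r$ and $\ell$, with the following property. For every list of formulas $G_1,G_2,\dots$ on $r$ variables with
$$8r|G_i|\le2^\ell\ \text{ for all }i,\qquad\sum_i8r|G_i|\le2^r,$$
there is a gapped pattern of length at most $|\tau|$ that occurs in $\tau$ exactly when some $G_i$ is satisfiable. Both can be constructed in time $2^r\mathrm{poly}(r)$.

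*Proof.* Put $k=r-\ell$ and $L=2^\ell$. Identify assignments with pairs
$$(v,z)\in\{0,1\}^{\mathbb Z_k}\times\mathbb F_{2^\ell},$$
where the last $\ell$ variables are the coordinates of $z$ in a fixed basis. Let $\omega$ generate $\mathbb F_{2^\ell}^{\times}$, and let $\varphi:\mathbb F_{2^\ell}\to\mathbb F_2$ be a nonzero linear map. The field and $\omega$ can be found by exhaustive search in time $2^\ell\mathrm{poly}(\ell)$.

The *stream* of $(v,z)$ is the sequence of bit pairs
$$\big(v_{t\bmod k},\ \varphi(z\omega^t)\big),\qquad t=0,1,2,\dots.$$
Its second component is a linear shift-register sequence [Go]. Streams have two useful properties.

**(a) A shifted stream is a stream.** Deleting the first $j$ terms gives the stream of $(v',z\omega^j)$, where $v'_i=v_{i+j}$.

**(b) Every variable can be read at any time after a short delay.** Each bit of $v$ recurs every $k$ steps. For each $t$, the elements $\omega^{t+1},\dots,\omega^{t+\ell}$ form a basis over $\mathbb F_2$. For $z\ne0$ the linear map $u\mapsto\varphi(zu)$ is nonzero. Hence
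$$z\longmapsto\big(\varphi(z\omega^{t+1}),\dots,\varphi(z\omega^{t+\ell})\big)$$
is a linear bijection. Each coordinate of $z$ is therefore the parity of a subset of these $\ell$ bits. The subset depends only on $t$ and the coordinate, and is found by linear algebra.

**The tape.** For each $v$ and each $\zeta\in\{0,1\}\subset\mathbb F_{2^\ell}$, form a word from the first $2L$ terms of the stream of $(v,\zeta)$. Flag exactly its first $L$ symbols. Concatenate these words, and put $2^r$ unflagged symbols at each end. The total length is
$$2^{k+1}\cdot2L+2\cdot2^r=6\cdot2^r.$$

By (a), the $L$ symbols starting at any flagged position are, apart from their flags, the beginning of the stream of an assignment. Every assignment $(v',z)$ arises this way: write $z=\zeta\omega^j$ with $0\le j<L$, and let $v$ be $v'$ rotated back by $j$ places.

**Leaf routines.** Measure time from the start of the current segment, whose first layer is at time 0. A constant leaf takes one layer. For a literal of $v_i$, idle until the time is congruent to $i$ modulo $k$, and then test the first stream bit. This takes at most $k$ layers.

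For a literal of a coordinate of $z$, at base $b$ and starting time $t$, we count in unary.

1. In one layer, copy $R_b$ to $R_{b+1}$ and clear $R_{b+2},\dots,R_{b+\ell+1}$.
2. At those times among $t+1,\dots,t+\ell$ that belong to the subset from (b), shift $R_{b+1},\dots,R_{b+\ell+1}$ up if the second stream bit is 1. Idle at the other times. If $j$ ones were counted, now $R_{b+1+j}=R_b$ and the other registers in this interval are zero.
3. In one layer, clear the registers whose count has the wrong parity for the literal.
4. In $\ell$ layers, OR the interval downward into $R_{b+1}$.

On every input these are routines in the sense of Section 4. When the segment reads the stream of $(v,z)$, their values are the values of the leaves at $(v,z)$. They have height at most $h_0=\ell+1\le r$ and length at most $\max(k,2\ell+2)\le2r$.

**The program.** Apply Lemma 6. Since $|G_i|\le2^\ell$, we may take $h=2\ell+1$ and width $w=2\ell+4$. The segment of $G_i$ has length at most
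$$|G_i|(4r+2)+2r\le8r|G_i|\le L.$$
Concatenate all the segments, and pad with idle layers to length $2^r$.

Suppose the program occurs in the tape. By (S), the segment of some $G_i$ starts at a flagged position and has value 1. It has length at most $L$, so it reads the stream of a single assignment. That assignment satisfies $G_i$.

Conversely, suppose an assignment satisfies $G_i$. Place the program so that the segment of $G_i$ starts at a flagged position representing this assignment. The padding ensures that the whole program lies on the tape, and it accepts by (S).

Lemma 5 now gives the pattern and the text. ∎

**Proof of Theorem 1.** We may assume $n\ge32$. Put
$$\ell=\lceil\log(8ns)\rceil,\qquad r=\lceil(n+\ell)/2\rceil.$$
Since $s\le2^n/n^2$, we have $\ell<r\le n$. Substitute all assignments to the first $n-r$ variables. This gives $2^{n-r}$ formulas of size $s$ on $r$ variables. They satisfy the conditions of Proposition 7, because $8rs\le2^\ell$ and $2^{n-r+\ell}\le2^r$. Lemma 4 then gives instances of length
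$$N=\Theta(2^r\ell)=O\big(2^{n/2}\sqrt{ns}\log s\big).$$

An algorithm with running time $O(N^2/\log^cN)$ therefore decides formulas of polynomial size $s$ in time
$$n^{1+o(1)}\cdot\frac{2^n\,ns\log^2s}{n^c}=2^n s\,n^{2-c+o(1)}.$$
For $c=5+\varepsilon$ and $s=n^{3+\varepsilon/2}$, this contradicts FSH. ∎

**Proposition 8.** Assume FSH, and fix $d\ge0$ and $\eta\in(0,1/2)$. There is no reduction to LCS that works for all polynomial formula sizes, has output length at most $N=2^{n/2}s^{1/2-\eta}n^d$, and runs in time $O(N^2)$.

*Proof.* We use the standard trade of variables for size (see [W]). Given a formula of size $n^4$, take the OR of its restrictions under all assignments to $j=\lceil C\log n\rceil$ variables. This formula has $n-j$ variables and size $2^jn^4$. The supposed reduction gives
$$N^2\le2^{n-j}(2^jn^4)^{1-2\eta}n^{2d}\le2^nn^{4+2d-2\eta C}.$$
For a large constant $C$, the quadratic LCS algorithm contradicts FSH. ∎

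## 6. The tight barrier

We use Håstad's shrinkage theorem in the following form. The additive 1 accounts for constant formulas.

> **Theorem [H].** Let $G$ be a formula of size $s$, and let $0<\rho\le1/2$. Independently leave each variable free with probability $\rho$, and otherwise assign it a uniform bit. The expected minimum formula size of the restricted function is $O\big(1+\rho^2\log^{3/2}(1/\rho)\,s+\rho\sqrt s\big)$.

We need a deterministic, constructive version. Derandomized shrinkage was used for SAT algorithms by Tal [T2], and the decomposition below follows [IMZ, T1]. We prove the exact statement needed here.

**Lemma 9.** Fix $\gamma,\eta\in(0,1)$. Given a formula $F$ of size $s\le n^{O(1)}$ on $n$ variables, one can compute an integer $r$ with $n^\gamma\le r=O(n^\gamma)$, and $2^{n-r}$ formulas on $r$ variables, such that:

- $F$ is satisfiable exactly when one of them is;
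- each has size at most $s$;
- their average size is $O\big(1+s(r/n)^{2-\eta}\big)$.

The algorithm is deterministic and takes time $2^{n-r}\mathrm{poly}(n)$.

*Proof.* Let $q\ge2$ be an integer constant chosen below, and put $t=q^2$. We may assume that $n$ is large.

**Decomposition.** We first write any formula of size $s$ as $H(G_1,\dots,G_h)$, where $H$ is a formula with $h\le1+7s/t$ leaves and every $|G_i|\le3t$.

This is trivial if $s\le t$. Otherwise call a node *big* if it has more than $t$ leaves below it. There are at most $s/t$ minimal big nodes. Each has size at most $2t$ and becomes one $G_i$. There are also at most $s/t$ nodes with two big children, and these become gates of $H$.

The remaining big nodes form at most $2s/t$ paths. Each of these nodes has one side subformula of size at most $t$. Cut each path greedily into pieces whose side subformulas have total size between $t$ and $2t$, allowing the last piece to be smaller. There are at most $3s/t$ pieces.

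A piece computes a monotone function of the value $y$ entering from the big node below it. So it equals $G^0\vee(G^1\wedge y)$, where $G^a$ is the piece with the constant $a$ substituted for $y$. This contributes two formulas of size at most $2t+1$, and proves the decomposition.

**One round.** Suppose the current formula has size $s'$ and $\nu\ge n^\gamma$ variables. Decompose it, and let $V_i$ be the set of variables of $G_i$. For $U\subseteq V_i$, let $\mu_i(U)$ be the average minimum formula size of $G_i$ over all assignments to $V_i\setminus U$. Since $t$ is constant, these numbers and the minimum formulas can be found by brute force.

Let $S$ be a uniformly random set of $\lceil\nu/q\rceil$ variables. As $\nu\to\infty$, the distribution of $S\cap V_i$ tends to independent selection with probability $1/q$. The convergence is uniform because $|V_i|\le3t$. Also $\mu_i\le3t$. For large $n$, Håstad's theorem thus gives
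$$\mathbb E\sum_i\mu_i(S\cap V_i)\le C_q\,(1+s'/q^2),\qquad C_q=O(\log^{3/2}q).$$
Choose $q$ so that $C_q\le q^\eta$.

The method of conditional expectations finds, in polynomial time, a set $S$ for which the sum satisfies this bound. Indeed, each conditional expectation is a sum of $O(h)$ terms with explicit hypergeometric probabilities.

Branch on all assignments to the variables outside $S$. In each branch, replace every restricted $G_i$ by a minimum formula. If plain substitution into the current formula gives a smaller result, use that instead. Sizes never increase, and the average size over the branches is at most $q^{-(2-\eta)}s'+C_q$.

**Iteration.** Let $J$ be the largest integer with $n/q^J\ge n^\gamma$. Apply $J$ rounds along every branch, renaming the surviving variables. Each final formula has $r=\lceil n/q^J\rceil$ variables, and there are $2^{n-r}$ of them. Since $q^{-(2-\eta)}\le1/2$, their average size is at most
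$$s\,q^{-(2-\eta)J}+2C_q\le s(r/n)^{2-\eta}+2C_q.$$
The branching tree has $O(2^{n-r})$ nodes, and each takes polynomial time. ∎

**Proof of Theorem 3.** Apply Lemma 9, and let $S_{\rm tot}$ be the total size of the resulting formulas. Since $s\ge n^2$,
$$2^{n-r}\le S_{\rm tot}=O\big(2^{n-r}s\,r^2n^{-2+\eta}\big).$$
Put $\ell=\lceil\log(8rs)\rceil=\Theta(\log n)$. For large $n$ we have $\ell<r$.

Give each formula $G$ the weight $8r|G|\le2^\ell\le2^{r-1}$. Pack the formulas greedily into lists of weight at most $2^r$. Every list except the last is at least half full. Since $r=o(n)$, the total weight far exceeds $2^r$, so the number of lists is
$$K=\Theta(rS_{\rm tot}/2^r).$$

Proposition 7 turns these lists into $K$ gapped patterns for **the same text**, of length $\Theta(2^r\ell)$. Some pattern occurs exactly when $F$ is satisfiable. Lemma 4 gives an instance of any of problems 1–3 with
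$$M=\Theta(2^r\ell),\qquad N=\Theta(KM)=\Theta(r\ell S_{\rm tot}).$$
For large $n$ we have $2^{n^\gamma}\le M\le N\le2^n$ and $\log N=\Theta(n)$. The construction takes time $2^{n-r}\mathrm{poly}(n)$, and
$$NM=O(2^rr\ell^2S_{\rm tot})=O\big(2^ns\,n^{-2+3\gamma+\eta}\log^2n\big).$$

This instance satisfies $M\ge2^{(\log N)^\gamma}$. An algorithm with running time $O(NM/\log^cN)$ on such instances therefore decides formulas of size $n^{3+\delta}$ in time
$$2^{n-n^\gamma}\mathrm{poly}(n)+n^{1+o(1)}\,\frac{NM}{n^c}\le2^n\,n^{2+3\gamma+\delta+\eta-c+o(1)}.$$
If $c>2+3\gamma$, choose $\delta,\eta>0$ with $\delta+\eta<c-2-3\gamma$. This contradicts FSH. ∎

## 7. Scope of the results

For one pair of strings of comparable lengths, a gap remains between the exponent 2 of [MP] and the exponent 5 of Theorem 1. The tight exponent in Theorem 3 comes from instances with $M=N^{o(1)}$. That theorem cannot hold for LCS of a single pair of binary strings, because a next-occurrence table solves that problem in time $O(N+M^2)$.

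FSH must be read in the cost model of [AB]. If the SAT algorithm also had unit-cost $n$-bit words, Theorem 3 and [MP] would beat $2^n$ for formulas of size up to $n^{4-\varepsilon}$. In that model, improving the exponent 2 for problems 1–3 would beat $2^n$ for sizes beyond $n^4$.

## References

- **[AB]** A. Abboud, K. Bringmann. Tighter connections between Formula-SAT and shaving logs. ICALP 2018. arXiv:1804.08978.
- **[ABKS]** P. K. Agarwal, R. Ben Avraham, H. Kaplan, M. Sharir. Computing the discrete Fréchet distance in subquadratic time. SIAM J. Comput. 43, 2014. arXiv:1204.5333.
- **[AHVW]** A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends. STOC 2016. arXiv:1511.06022.
- **[BLMS]** D. A. M. Barrington, C.-J. Lu, P. B. Miltersen, S. Skyum. Searching constant width mazes captures the AC⁰ hierarchy. STACS 1998.
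- **[DKMS]** J. D. Day, M. Kosche, F. Manea, M. L. Schmid. Subsequences with gap constraints: complexity bounds for matching and analysis problems. ISAAC 2022. arXiv:2206.13896.
- **[Ga]** P. Gács. Compatible sequences and a slow Winkler percolation. Combin. Probab. Comput. 13, 2004.
- **[Go]** S. W. Golomb. *Shift Register Sequences*. Holden-Day, 1967.
- **[H]** J. Håstad. The shrinkage exponent of De Morgan formulas is 2. SIAM J. Comput. 27, 1998.
- **[IMZ]** R. Impagliazzo, R. Meka, D. Zuckerman. Pseudorandomness from shrinkage. FOCS 2012.
- **[MIT]** MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
- **[MP]** W. J. Masek, M. S. Paterson. A faster algorithm computing string edit distances. J. Comput. Syst. Sci. 20, 1980.
- **[Sc]** P. Schepper. Fine-grained complexity of regular expression pattern matching and membership. ESA 2020. arXiv:2008.02769.
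- **[Se]** P. H. Sellers. The theory and computation of evolutionary distances: pattern recognition. J. Algorithms 1, 1980.
- **[SU]** R. Sethi, J. D. Ullman. The generation of optimal code for arithmetic expressions. J. ACM 17, 1970.
- **[T1]** A. Tal. Shrinkage of De Morgan formulae by spectral techniques. FOCS 2014.
- **[T2]** A. Tal. #SAT algorithms from shrinkage. ECCC, 2015.
- **[W]** R. Williams. Nonuniform ACC circuit lower bounds. J. ACM 61, 2014.
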